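\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Normal bundles of general rational curves on arbitrary varieties}
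\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a general member of a family of very free rational curves on a smooth variety $X$ of dimension $n$. In characteristic zero, we show that the normal bundle of $f$ is the cokernel of a general map $\OO(2)\to f^*T_X$, provided that the summands of $f^*T_X$ have degree at least $n$. The bound is sharp. This extends Sacchiero's theorem on general rational curves from projective space to all varieties. In every degree and characteristic, we show that at most one twist of the conormal bundle has more sections than expected. As an application, we compute the normal bundle of a general rational curve of any degree on any irreducible compact Hermitian symmetric space.
\end{abstract}

\maketitle

\section{Introduction}
Two vector bundles control the deformations of a rational curve on a smooth variety. The restricted tangent bundle is pulled back from the variety and is often easy to compute. The normal bundle, which tells us through how many general points the curve can be moved, is harder, and it has been computed one class of varieties at a time. In this paper, we solve the problem of recovering the normal bundle of a general curve from its restricted tangent bundle, on an arbitrary variety and in a sharp range of degrees. The ground field is algebraically closed, of any characteristic unless we specify otherwise.

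We begin with notation. Let $X$ be a smooth quasi-projective variety of dimension $n\geq 2$ and let $f:\PP^1\to X$ be unramified. Put $T=f^*T_X$ and define the normal bundle $N$ by
$$0\longrightarrow T_{\PP^1}\stackrel{df}{\longrightarrow} T\longrightarrow N\longrightarrow 0.$$
Write $T\cong\bigoplus_{i=1}^n\OO(a_i)$ with $a_1\leq\dots\leq a_n$. The curve is {\em free} if $a_1\geq 0$ and {\em very free} if $a_1\geq 1$. It is {\em general} if it lies in a suitable dense open subset of an irreducible component of $\Mor(\PP^1,X)$. Contraction with $df$ gives maps
$$\mu_j: H^0(T^\vee(j))\longrightarrow H^0(\OO(j-2)).$$
The kernel of $\mu_j$ is $H^0(N^\vee(j))$, so $T$ and the ranks of the $\mu_j$ determine $N$. We say that $N$ is {\em as expected} if every $\mu_j$ has maximal rank. In that case, $N$ is isomorphic to the cokernel of a general map $\OO(2)\to T$, and $N$ is balanced whenever $T$ is.

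The first results concern projective space. The restricted tangent bundle of a general rational curve in $\PP^n$ is balanced \cite{Ramella}. Sacchiero \cite{Sacchiero} proved in characteristic zero that the normal bundle is balanced when the degree is at least $n$ (see also \cite{Ran1}), and Larson and Vogt \cite{LV} showed that this holds in every characteristic other than $2$. Shen \cite{Shen} studied Fano threefolds of Picard number one. Coskun and Riedl \cite{CR2}, Ran \cite{Ran2}, \cite{Ran3} and Mioranci \cite{Mioranci} constructed curves on Fano hypersurfaces for which one or the other bundle is balanced.

More recently, Coskun, Larson and Vogt \cite{CLV} proved that the summands of the normal bundle of a general rational curve in a Grassmannian differ in degree by at most $2$. They found three reasons why it can be unbalanced: the splitting of $T$, the degeneracy of curves of low degree, and characteristic $2$. Grassmannians were studied further by Cao \cite{Cao} and toric varieties by Iwasaki \cite{Iwasaki}. Cela and Lian \cite{CelaLian} computed both bundles for the blow-up of $\PP^n$ along a linear space and met obstructions of a similar kind. We refer to \cite{CLVsurvey} for a survey. Each of these results uses the particular geometry of $X$.

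We now state our results, which make no assumption on $X$. The first holds in every degree and characteristic.

\begin{theorem*}[Theorem \ref{thm-all}]
Let $f$ be a general very free curve and let $b$ be the least degree of a summand of $N$. Then $\mu_j$ is injective for $j<b$ and surjective for $j>b$.
\end{theorem*}

The main theorem of \cite{CLV} is a quick consequence (see Corollary \ref{cor-2bal}). The remaining map $\mu_b$ can fail to have maximal rank, but in characteristic zero it does so only for small $b$.

\begin{theorem*}[Theorem \ref{thm-zero}]
Let $f$ be a general very free curve in characteristic zero. If $N$ is not as expected and its smallest summand $\OO(b)$ has multiplicity $r$, then $2\leq b\leq n-r$. In particular, $N$ is as expected if $a_1\geq n$, and $N$ is balanced if $T$ is balanced of degree at least $n^2$.
\end{theorem*}

For $n\geq3$, these bounds are sharp (see \S\ref{sec-examples}). For $X=\PP^n$, the last statement is exactly Sacchiero's theorem. We also prove a version with a stronger numerical hypothesis in every characteristic other than $2$ (Theorem \ref{thm-odd}).

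The proof of Theorem \ref{thm-zero} describes the exceptional families closely enough to find them on specific varieties. We carry this out for Grassmannians, quadrics, Lagrangian Grassmannians, spinor varieties, the Cayley plane and the Freudenthal variety.

\begin{theorem*}[Theorem \ref{thm-herm}]
Let $f$ be a general rational curve of degree $d$ on an irreducible compact Hermitian symmetric space $X$ of dimension at least $2$. Then $N$ is as expected, except when $X\cong G(k,m)$ and $2k\leq d<m-k$.
\end{theorem*}

Our method is to regard a section of $N^\vee(j)$ as a relation among the derivatives of $f$ and to differentiate it. In $\PP^n$, such relations are differentiated along the curve in \cite[Lemma 2.1]{CR1}. We differentiate them along the family, as one does with subbundles in the Grauert--M\"ulich theorem (see \cite{LR} for the case of free curves). To study $\mu_b$, we use the Cauchy characteristics of a distribution on the space of curves, as Hwang and Mok \cite{HM} do for minimal rational curves. Related tensor structures on spaces of rational curves appear in the work of Pirio and Tr\'epreau \cite{PT}.

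\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we fix conventions and record some elementary facts. In \S\ref{sec-relations}, we differentiate relations and prove the first theorem. In \S\ref{sec-lowest}, we analyze $\mu_b$ in characteristic other than $2$, and in \S\ref{sec-zero} we prove the sharp bound in characteristic zero. Hermitian symmetric spaces are the subject of \S\ref{sec-herm}. We close with examples in \S\ref{sec-examples}.

\section{Preliminaries}\label{sec-prelim}
In this section, we set up notation and explain what the maps $\mu_j$ say about $N$.

\subsection{Basic facts}
A vector bundle on $\PP^1$ is {\em $j$-balanced} if the degrees of its summands differ by at most $j$, and {\em balanced} if it is $1$-balanced. We view $S_j=H^0(\OO(j))$ as the space of polynomials of degree at most $j$ in a coordinate $t$, and we use $\partial_t$ to identify $T_{\PP^1}$ with $\OO(2)$.

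For a globally generated bundle $E$ on $\PP^1$, let $K_E$ be the kernel of $H^0(E)\otimes\OO\to E$. Its fiber at $p$ is the space of sections vanishing at $p$. Multiplication by $t-p$ gives an isomorphism
\begin{equation}\label{eq-K}
H^0(E(-1))\otimes\OO(-1)\cong K_E.
\end{equation}

For $b\geq1$, let $\gamma:\PP^1\to\PP^b$ be the rational normal curve that sends $p$ to the line in $S_b^\vee$ spanned by the evaluation $\mathrm{ev}_p$. The Euler sequence gives
$$R:=\gamma^*T_{\PP^b}=\sHom(K_{\OO(b)},\OO(b))\cong\OO(b+1)^b,$$
and $d\gamma(\partial_t)$ is the functional $\sigma\mapsto\sigma'(p)$ at the point $p$. It also gives a surjection
\begin{equation}\label{eq-pi}
\pi:\End(S_b)\longrightarrow H^0(R),\qquad \pi(A)(p):\sigma\mapsto (A\sigma)(p),
\end{equation}
whose kernel consists of the scalars.

The scheme $\Mor(\PP^1,X)$ is smooth at a free curve, with tangent space $H^0(T)$. A general very free curve is unramified \cite[II.3.14]{Kollar}. Throughout, $M$ denotes an irreducible open subset of $\Mor(\PP^1,X)$ parameterizing free unramified maps for which the splitting types of $T$ and $N$ are constant. We shrink $M$ whenever it is convenient. We write $F:\PP^1\times M\to X$ for the universal map, $\cT=F^*T_X$, and $\cN=\cT/T_{\PP^1}$.

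\subsection{The expected normal bundle}
Let $b$ be the least degree of a summand of $N$. Since $N$ is a quotient of $T$, we have $b\geq a_1$. The map $\mu_j$ is injective exactly when $j<b$.

\begin{lemma}\label{lem-lift}
The map $\mu_j$ is surjective if and only if every map $\OO(j+2)\to N$ lifts to $T$. Hence, if $\mu_j$ is surjective for all $j\geq j_0$, then the summands of $N$ have degree at most $\max\{j_0+1,a_n\}$.
\end{lemma}
\begin{proof}
The last map in the exact sequence
$$H^0(T(-j-2))\to H^0(N(-j-2))\to H^1(T_{\PP^1}(-j-2))\to H^1(T(-j-2))$$
is Serre dual to $\mu_j$. A summand of $N$ that lifts to $T$ has degree at most $a_n$.
\end{proof}

Suppose that $N$ is as expected. Then its splitting type can be read off from
\begin{equation}\label{eq-exp}
h^0(N^\vee(j))=\max\{0,\ h^0(T^\vee(j))-h^0(\OO(j-2))\}.
\end{equation}
By semicontinuity, the cokernel of a general map $\OO(2)\to T$ satisfies the same formula, so it is isomorphic to $N$. By Lemma \ref{lem-lift}, the summands of $N$ have degree at most $\max\{b+1,a_n\}$. In particular, $N$ is balanced if $T$ is.

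Finally, the differential of the evaluation map $(\PP^1)^k\times M\to X^k$ at $k$ distinct points has cokernel $H^1(N(-k))$. Therefore, the curves in $M$ pass through $b+1$ general points of $X$, and in characteristic zero through no more.

\section{Differentiating relations}\label{sec-relations}
In this section, we show that a relation of degree $c$ that deforms with the curve produces many elements in the image of $\mu_{c+1}$.

Let $\theta:\cN\to\OO(c)$ be a homomorphism on $\PP^1\times M$. A tangent vector $v\in H^0(T)$ to $M$ gives a polynomial $\theta(v)\in S_c$. Thus, we may view $\theta$ as a $1$-form on $M$ with values in the fixed vector space $S_c$, and form its exterior derivative $d\theta$.

\begin{lemma}\label{lem-key}
There is a homomorphism $\rho_\theta:T\to\sHom(K_T,\OO(c))$, depending algebraically on $f\in M$, such that
$$\rho_\theta(v(p))(w)=d\theta(v,w)(p)$$
for all $v,w\in H^0(T)$ with $w(p)=0$. It satisfies $\rho_\theta(\partial_tf(p))(w)=\theta(w)'(p)$.
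\end{lemma}
\begin{proof}
Choose \'etale coordinates on $X$ at $f(p)$ and let $x_1,\dots,x_n$ be their pullbacks by $F$. Near $(p,f)$, the homomorphism $\theta$ has components $\theta_1,\dots,\theta_n$, so that $\theta(v)=\sum\theta_i\,v(x_i)$. Since $\theta$ kills $T_{\PP^1}$, we have the relation
\begin{equation}\label{eq-rel}
\sum_i\theta_i\,\partial_tx_i=0.
\end{equation}
If $w(p)=0$, then $w(x_i)$ vanishes at $p$. Hence, at $p$,
$$d\theta(v,w)=\sum_i\big(v(\theta_i)\,w(x_i)-w(\theta_i)\,v(x_i)\big)=-\sum_iw(\theta_i)\,v(x_i).$$
This vanishes if $v(p)=0$ as well. Therefore, the pairing $d\theta:H^0(T)\otimes K_T\to\OO(c)$ descends to $T\otimes K_T$, which defines $\rho_\theta$. Differentiating (\ref{eq-rel}) in the direction $w$, we find that at $p$
\[-\sum_iw(\theta_i)\,\partial_tx_i=\sum_i\theta_i\,\partial_t\big(w(x_i)\big)=\partial_t\Big(\sum_i\theta_i\,w(x_i)\Big).\qedhere\]
\end{proof}

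\begin{theorem}\label{thm-all}
Let $f$ be a general free unramified curve. If $N$ has a summand $\OO(c)$ with $c\geq1$, then $\mu_j$ is surjective for every $j>c$. In particular, if $f$ is very free, then $\mu_j$ is injective for $j<b$ and surjective for $j>b$.
\end{theorem}
\begin{proof}
Since $h^0(N^\vee(c))$ is constant on $M$, the projection $N\to\OO(c)$ extends to a homomorphism $\theta:\cN\to\OO(c)$ over a neighborhood of $f$. Let $v_0\in H^0(T(-1))$. By (\ref{eq-K}), it defines a map $\OO(-1)\to K_T$. Composing with $\rho_\theta$, we get a map $T\to\OO(c+1)$. By Lemma \ref{lem-key}, its value on $\partial_tf(p)$ is the derivative of $(t-p)\theta(v_0)$ at $p$, which is $\theta(v_0)(p)$. Hence, $\theta(v_0)$ lies in the image of $\mu_{c+1}$.

Both maps in $H^0(T(-1))\to H^0(N(-1))\to S_{c-1}$ are surjective, so $\mu_{c+1}$ is surjective. The images of the $\mu_j$ form a homogeneous ideal and $c\geq 1$. Thus, $\mu_j$ is surjective for all $j>c$.
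\end{proof}

\begin{corollary}\label{cor-2bal}
Let $f$ be a general free unramified curve. If $T$ is $2$-balanced, then so is $N$.
\end{corollary}
\begin{proof}
If $a_1\geq1$, then by Theorem \ref{thm-all} and Lemma \ref{lem-lift} the summands of $N$ have degree at most $\max\{b+2,a_n\}=b+2$. If $a_1=0$, then $a_n\leq2$, so $df$ splits and $N$ is a direct summand of $T$.
\end{proof}

For a general curve in a Grassmannian, $T$ is a tensor product of two balanced bundles. Hence, Corollary \ref{cor-2bal} contains \cite[Theorem 1.1]{CLV}.

\section{Relations of lowest degree}\label{sec-lowest}
In this section, $f$ is a general very free curve. By Theorem \ref{thm-all}, $N$ is as expected if and only if $\mu_b$ is surjective. We study this map by comparing $f$ with the rational normal curve $\gamma$ of degree $b$.

\subsection{A flat connection}
Let $N^+\subset N$ be the sum of the summands of degree greater than $b$, and let $T^+\subset T$ be its preimage. Write $E=N/N^+=\OO(b)\otimes W$, where $\dim W=r$. After shrinking $M$, the quotient maps fit together into a surjection $\theta:\cN\to\OO(b)\otimes W$ with $W$ fixed. We view $\theta$ as a $1$-form on $M$ with values in $S_b\otimes W$, and we apply Lemma \ref{lem-key} to each of its components.

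Since $H^1(T^+(-1))=0$, the bundle $T^+$ is globally generated, and the maps $H^0(T)\to H^0(E)$ and $K_T\to K_E$ are surjective. Let $\cD=\ker\theta$ be the distribution on $M$ with fibers $H^0(T^+)$. It is intrinsic, so it is preserved by the automorphisms of $\PP^1$ and of $X$.

\begin{proposition}\label{prop-flat}
After shrinking $M$, there are subbundles $T_{\PP^1}\subset T_1\subset T^+$ and maps $\rho:T_1\to R$, depending algebraically on $f\in M$, with the following properties.
\begin{enumerate}
\item The summands of $N_1=T_1/T_{\PP^1}$ have degree at least $b+1$, and $N_1$ contains all summands of $N$ of degree at least $b+2$.
\item The restriction of $\rho$ to $T_{\PP^1}$ is $d\gamma$.
\item The distribution $\cC\subset\cD$ with fibers $H^0(T_1)$ is closed under the Lie bracket. The formula $\nabla_v\theta(w)=\theta([v,w])$ defines a flat connection along $\cC$ on $S_b\otimes W\otimes\OO_M$. It has the form
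$$\nabla_v=v-\phi(v)\otimes1-1\otimes\chi(v),$$
where $\phi(v)\in\End(S_b)$, $\chi(v)\in\End(W)$ and $\pi(\phi(v))=\rho(v)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following remark twice. If the summands of a bundle have degree at least $b+1$, then the same is true of the kernel of any map from it to a sum of copies of $\OO(b+1)$. Moreover, this kernel contains the summands of degree at least $b+2$. We shrink $M$ so that the kernels below form vector bundles on $\PP^1\times M$.

First, restrict $\rho_\theta$ to a map $T^+\to\sHom(K_{T^+},E)$, and let $T_0$ be its kernel. The target is a sum of copies of $\OO(b+1)$ by (\ref{eq-K}). Since $\theta$ vanishes on $H^0(T^+)$, Lemma \ref{lem-key} shows that $T_{\PP^1}\subset T_0$. By the remark, $T_0/T_{\PP^1}$ has property (1).

We claim that
\begin{equation}\label{eq-cauchy}
H^0(T_0)=\{v\in H^0(T^+)\mid d\theta(v,w)=0\text{ for all }w\in H^0(T^+)\}.
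\end{equation}
The right side is contained in the left by the definition of $T_0$. The right side also contains $H^0(T_{\PP^1})$, because the vector fields on $M$ given by reparameterization lie in $\cD$ and preserve $\cD$. Now let $v\in H^0(T_0)$. The map $d\theta(v,-):H^0(T^+)\otimes\OO\to E$ kills $K_{T^+}$ and $H^0(T_{\PP^1})\otimes\OO$. Hence, it factors through $N^+$. Since $\Hom(N^+,E)=0$, the claim follows.

Let $\cC_0$ be the distribution with fibers $H^0(T_0)$. By (\ref{eq-cauchy}), its sections are the vector fields $v\in\cD$ with $[v,\cD]\subset\cD$. Hence, $\nabla_v$ is well defined for $v\in\cC_0$. By the Jacobi identity, $\cC_0$ is closed under the bracket and $\nabla$ is flat. Write $\nabla_v=v-\Phi(v)$, so that $\Phi(v)\in\End(S_b)\otimes\End(W)$ satisfies $\Phi(v)\theta(w)=d\theta(v,w)$. Flatness reads
\begin{equation}\label{eq-MC}
\Phi([v,w])=v(\Phi(w))-w(\Phi(v))-[\Phi(v),\Phi(w)].
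\end{equation}

Since $K_T/K_{T^+}=K_E$, the map $\rho_\theta$ induces
$$\rho_0:T_0\longrightarrow\sHom(K_E,E)=R\otimes\End(W),$$
and $\rho_0(v)=(\pi\otimes1)(\Phi(v))$ for $v\in H^0(T_0)$. By Lemma \ref{lem-key}, $\rho_0$ restricts to $d\gamma\otimes\mathrm{id}_W$ on $T_{\PP^1}$. Let $T_1=\rho_0^{-1}(R\otimes\mathrm{id}_W)$ and let $\rho$ be the restriction of $\rho_0$. Then (2) holds. Since $R\cong\OO(b+1)^b$, the remark gives (1).

By (\ref{eq-pi}), a vector $v\in H^0(T_0)$ lies in $H^0(T_1)$ exactly when $\Phi(v)$ lies in $\End(S_b)\otimes1+1\otimes\End(W)$. This is a fixed Lie subalgebra, so (\ref{eq-MC}) shows that $\cC$ is closed under the bracket. This proves (3).
\end{proof}

We normalize $\phi$ to take values in a fixed complement to the scalars, namely the traceless endomorphisms if the characteristic is zero. Put $D_v=v-\phi(v)$. By flatness, $[D_v,D_w]-D_{[v,w]}$ is multiplication by a scalar function. In characteristic zero, this function vanishes.

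\begin{lemma}\label{lem-eps}
If $N$ is not as expected, then $b\geq2$ and there is a map $\epsilon:\OO(b+2)\to N_1$ such that the pullback
$$0\longrightarrow T_{\PP^1}\longrightarrow T_\epsilon\longrightarrow\OO(b+2)\longrightarrow0$$
of the extension $T_1$ does not split.
\end{lemma}
\begin{proof}
The map $\mu_b$ is not surjective, so $S_{b-2}\neq0$. By Lemma \ref{lem-lift}, some map $\epsilon:\OO(b+2)\to N$ does not lift to $T$. It factors through $N_1$ by Proposition \ref{prop-flat}(1).
\end{proof}

\subsection{Characteristic other than two}
Differentiating a second time produces a factor of $2$, which accounts for the special role of that prime.

\begin{theorem}\label{thm-odd}
Let $f$ be a general very free curve in characteristic other than $2$. If
$$\deg T>(n-1)(a_n+n-2),$$
then $N$ is as expected. In particular, $N$ is balanced if $T$ is balanced of degree at least $n(n-1)^2$.
\end{theorem}
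\begin{proof}
Suppose that $N$ is not as expected, and choose $\epsilon$ as in Lemma \ref{lem-eps}. For $u\in S_{b-2}$, the polynomials $\beta_p=(t-p)^2u$ form a section of $K_{\OO(b)}(2)$ as $p$ varies. Contraction with this section is a map $R\to\OO(b+2)$ that kills $d\gamma$. Composing with $\rho$, we obtain a linear map
$$S_{b-2}\longrightarrow\Hom(N_1,\OO(b+2)).$$
Let $U$ be its kernel. The bundle $N_1$ has at most $n-2$ summands, all of degree at least $b+1$ and one of degree at least $b+2$. Hence, $U$ has codimension at most $2n-5$.

We claim that for each $u\in U$ there is a bilinear form $q:T_1\otimes T_1\to\OO(b+2)$ with $q(\partial_tf,\partial_tf)=-2u$. Since $f$ is general, the spaces $U$ form a vector bundle near $f$, and we may extend $u$ to a local section. For a section $v$ of $\cC$, the polynomial $v(\beta_p)=(t-p)^2v(u)$ vanishes at $p$. So does $\phi(v)\beta_p$, because $u\in U$. Hence, $(D_v\beta_p)(p)=0$ identically on $M$. For sections $v,w$ of $\cC$, define
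$$q(v,w)(p)=-(D_wD_v\beta_p)(p)=\big(\phi(w)D_v\beta_p\big)(p)=\rho(w(p))(D_v\beta_p).$$
The first expression is symmetric in $v$ and $w$, since $D_{[v,w]}\beta_p$ and $\beta_p$ vanish at $p$. The last expression shows that $q$ is a bilinear map $H^0(T_1)\times H^0(T_1)\to S_{b+2}$, and that $q(v,w)(p)=0$ when $w(p)=0$. Therefore, $q$ descends to $T_1\otimes T_1$. If $v=df(\partial_t)$, then $\pi(\phi(v))=d\gamma(\partial_t)=\pi(\partial_t)$, so $\phi(v)$ differs from $\partial_t$ by a scalar. Thus, $D_v\beta_p\equiv-2(t-p)u$ modulo $(t-p)^2$, and $q(v,v)=-2u$. This proves the claim.

Since the extension $T_\epsilon$ does not split, $T_\epsilon\cong\OO(2+e)\oplus\OO(b+2-e)$ with $1\leq e\leq b/2$. Let $g_1\in S_e$ and $g_2\in S_{b-e}$ be the components of $T_{\PP^1}\to T_\epsilon$. For degree reasons, the second summand lies in the kernel of every bilinear form $T_\epsilon\otimes T_\epsilon\to\OO(b+2)$. By the claim, every $u\in U$ is divisible by $g_1^2$. Hence, $U$ has codimension at least $\min\{2e,b-1\}\geq2e-1$. We conclude that $e\leq n-2$.

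The map $T_\epsilon\to T$ is nonzero on the second summand, since otherwise $df$ would vanish at the roots of $g_1$. Therefore, $b+2-e\leq a_n$, so $b+2\leq a_n+n-2$. By Theorem \ref{thm-all} and Lemma \ref{lem-lift}, all summands of $N$ have degree at most $a_n+n-2$, and the smallest has degree $b\leq a_n+n-4$. Hence, $\deg T=\deg N+2\leq(n-1)(a_n+n-2)$.

For the last statement, note that $a_n<1+\frac1n\deg T$ when $T$ is balanced.
\end{proof}

\section{Characteristic zero}\label{sec-zero}
In this section, we integrate the connection of Proposition \ref{prop-flat} to obtain the sharp bound. By the Lefschetz principle, we may work over $\mathbb{C}$. We start with a statement about families of rational normal curves.

\begin{proposition}\label{prop-rnc}
Let $(B,0)$ be a connected complex manifold and let $\psi:\PP^1\times B\to\PP^b$ be a holomorphic map that embeds $C=\PP^1\times\{0\}$ as a rational normal curve. Assume that the image $\cT'\subset\psi^*T_{\PP^b}$ of $d\psi$ is locally free of rank $s$, and that $\cT'|_C\to\psi^*T_{\PP^b}|_C$ is an injective map of sheaves. If the summands of $N'=(\cT'|_C)/T_C$ have degree at least $b+1$, and one of them has degree at least $b+2$, then $s=b$.
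\end{proposition}
\begin{proof}
The bundle $N'$ is a quotient of the normal bundle $T_0B\otimes\OO$ of $C$ in $\PP^1\times B$. Near a general point of $C$, the map $\psi$ has constant rank $s$, so it is a submersion onto an $s$-dimensional manifold $Z^\circ$. There, $N'$ is the normal bundle of $C$ in $Z^\circ$.

Let $\mathcal{L}$ be a line bundle on $\PP^1\times B$ of degree $\delta$ on $C$, and let $\Lambda$ be a space of sections of $\mathcal{L}$. Suppose that, near a general point of $C$, both $\mathcal{L}$ and $\Lambda$ are pulled back from $Z^\circ$. If a section in $\Lambda$ vanishes to order exactly $i$ along $C$, then its leading term is a nonzero section of $\OO(\delta)\otimes\Sym^i(T_0B)^\vee$. It lies in the subbundle $\OO(\delta)\otimes\Sym^iN'^\vee$ near a general point, hence everywhere. Filtering $\Lambda$ by the order of vanishing, we get
\begin{equation}\label{eq-count}
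\dim\Lambda\leq\sum_{i\geq0}h^0\big(\OO(\delta)\otimes\Sym^iN'^\vee\big).
\end{equation}

Let $Z$ be the Zariski closure of the image of $\psi$. It is irreducible and nondegenerate. Apply (\ref{eq-count}) to the forms of degree $j\geq 1$ on $Z$. Then $\delta=jb$ and only the terms with $i<j$ contribute. Hence, the Hilbert function of $Z$ is $O(j^s)$, and $\dim Z=s$.

Let $Z_s\to Z$ be a projective resolution and let $H$ be the pullback of the hyperplane class. General hyperplane sections give smooth irreducible varieties $Z_s\supset Z_{s-1}\supset\dots\supset Z_1$. For $j\geq2$, Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz} gives $H^1(K_{Z_j}+(j-1)H)=0$. By adjunction, $H^0(K_{Z_j}+jH)$ surjects onto $H^0(K_{Z_{j-1}}+(j-1)H)$. Therefore,
\begin{equation}\label{eq-adj}
h^0(K_{Z_s}+sH)\geq h^0(K_{Z_1}+H)\geq\deg Z-1\geq b-s.
\end{equation}

The meromorphic lift $\PP^1\times B\dashrightarrow Z_s$ of $\psi$ is holomorphic outside a subset of codimension $2$. Hence, pulling back forms embeds $H^0(K_{Z_s}+sH)$ in the space of sections of $\Omega^s_{\PP^1\times B}\otimes\psi^*\OO(s)$. These sections lie in the line subbundle $\mathcal{L}=\det(\cT')^\vee\otimes\psi^*\OO(s)$, and (\ref{eq-count}) applies to them with
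$$\delta=sb-2-\deg N'\leq sb-2-\big((s-1)(b+1)+1\big)=b-s-2.$$
Only the term with $i=0$ contributes. Thus, $h^0(K_{Z_s}+sH)\leq\max\{0,b-s-1\}$. Together with (\ref{eq-adj}), this forces $s=b$.
\end{proof}

We now return to the notation of \S\ref{sec-lowest}. Shrink $M$ so that the cokernel of $\rho$ on $\PP^1\times M$ is flat over $M$. Then the image of $\rho$ is locally free and its formation commutes with base change. By the Frobenius theorem, $\cC$ has an integral manifold $B$ through $f$, which we may take to be a ball. By flatness, there are holomorphic maps $g:B\to\mathrm{SL}(S_b)$ and $h:B\to\mathrm{GL}(W)$, equal to the identity at $f$, with
$$g^{-1}dg=-\phi\qquad\text{and}\qquad h^{-1}dh=-\chi.$$
A function $\sigma:B\to S_b\otimes W$ satisfies $\nabla\sigma=0$ exactly when $(g\otimes h)\sigma$ is constant. Define
\begin{equation}\label{eq-psi}
\psi:\PP^1\times B\longrightarrow\PP^b,\qquad\psi(p,z)=[\mathrm{ev}_p\circ g(z)^{-1}].
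\end{equation}

\begin{theorem}\label{thm-zero}
Let $f$ be a general very free curve in characteristic zero. If $N$ is not as expected, then $\psi$ has Zariski dense image and $2\leq b\leq n-r$. In particular, $N$ is as expected if $a_1\geq n$, and $N$ is balanced if $T$ is balanced of degree at least $n^2$.
\end{theorem}
\begin{proof}
Each curve $\psi(-,z)$ is a translate of $\gamma$, so $g$ identifies $\psi^*T_{\PP^b}$ with the pullback of $R$. Since $d(g^{-1})=\phi\,g^{-1}$, the derivative of $\psi$ in the direction $v\in H^0(T_1)$ is $\pi(\phi(v))=\rho(v)$. Its derivative along $\PP^1$ is $d\gamma$. As $T_1$ is globally generated, the image of $d\psi$ is the image of $\rho$.

Hence, $N'$ is a quotient of $N_1$, and its summands have degree at least $b+1$. Choose $\epsilon$ as in Lemma \ref{lem-eps}. If the composition $\OO(b+2)\to N_1\to N'$ were zero, then $\rho$ would give a retraction $T_\epsilon\to T_{\PP^1}$, which is impossible. Thus, $N'$ has a summand of degree at least $b+2$. By Proposition \ref{prop-rnc}, the maps $\rho$ and $d\psi$ have generic rank $b$. Since $T_1\subset T^+$, we get $b\leq n-r$.

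The remaining statements follow because $b\geq a_1$ and $r\geq1$.
\end{proof}

Combining the theorem with (\ref{eq-exp}), we can count the points that the curves interpolate.

\begin{corollary}
In characteristic zero, suppose that the general curve in $M$ has $a_1\geq n$. Let $j$ be the least positive integer with $\sum_{i=1}^n\max\{0,j+1-a_i\}\geq j$. Then the curves in $M$ pass through $j+1$ general points of $X$, and no more.
\end{corollary}

\section{Hermitian symmetric spaces}\label{sec-herm}
In this section, $X=G/P$ is an irreducible compact Hermitian symmetric space of dimension $n\geq2$, with $G$ simple and simply connected. For $x\in X$, let $\fp_x\subset\fg$ be the stabilizer and let $\fu_x$ be its nilradical. The Killing form identifies $\fu_x$ with the cotangent space at $x$. There is a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ with $\fp_x=\fg_0\oplus\fg_1$ and $\fu_x=\fg_1$. In particular, $[\fg,\fu_x]\subset\fp_x$.

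Every rational curve on $X$ is free, and the curves of a given degree $d\geq1$ form an irreducible family \cite{KP}. We first compute $T$. Below, $A_{k,d}$ denotes the balanced bundle of rank $k$ and degree $d$.

\begin{lemma}\label{lem-T}
For a general curve of degree $d$, the bundle $T$ is given by the following list. In particular, it is $2$-balanced.
\begin{itemize}
\item For $G(k,m)$, it is $f^*S^\vee\otimes f^*Q$, where the tautological bundles satisfy $f^*S^\vee\cong A_{k,d}$ and $f^*Q\cong A_{m-k,d}$.
\item For $LG(m,2m)$, it is $\Sym^2A_{m,d}$. For $OG(m,2m)$, it is $\bigwedge^2A_{m,2d}$.
\item For a quadric, it is $\OO(d)^n$ if $d$ is even and $\OO(d-1)\oplus\OO(d)^{n-2}\oplus\OO(d+1)$ if $d$ is odd.
\item For the Cayley plane and $d=4q,\dots,4q+3$, the bundle $T(-3q)$ is respectively
$$\OO^{16},\quad\OO^5\oplus\OO(1)^{10}\oplus\OO(2),\quad\OO(1)^8\oplus\OO(2)^8,\quad\OO(1)\oplus\OO(2)^{10}\oplus\OO(3)^5.$$
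\item For the Freudenthal variety and $d=3q,3q+1,3q+2$, the bundle $T(-2q)$ is respectively
$$\OO^{27},\quad\OO^{10}\oplus\OO(1)^{16}\oplus\OO(2),\quad\OO\oplus\OO(1)^{16}\oplus\OO(2)^{10}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Pulling back $G\to X$ gives a $P$-bundle on $\PP^1$, and hence a bundle for the Levi quotient $L$, to which $T$ is associated. Let $\fp_f$ and $\fl_f$ be the adjoint bundles. The Kodaira--Spencer map of $T$ factors as
$$H^0(T)\longrightarrow H^1(\fp_f)\longrightarrow H^1(\fl_f)\longrightarrow H^1(\End T).$$
The first map is the connecting map of $0\to\fp_f\to\fg\otimes\OO\to T\to0$, so the first two maps are surjective. The last is injective, since $\fl$ is a direct summand of the $L$-module $\End(\fg/\fp)$. The composition vanishes where the splitting type of $T$ is locally constant. Hence, $H^1(\fl_f)=0$ for general $f$.

By \cite{Groth}, the $L$-bundle comes from a cocharacter $\lambda$ of $L$. The vanishing says that $\lambda$ pairs with every root of $L$ to $0$ or $\pm1$. The class of $\lambda$ modulo the coroots of $L$ is determined by $d$, and each class contains exactly one such cocharacter up to the Weyl group of $L$. The list records its weights on $\fg/\fp$. In the last two cases, these are the gradings by minuscule coweights of the half-spin representation of $\mathrm{Spin}_{10}$ and of the $27$-dimensional representation of $E_6$, and $\deg T$ is $12d$ and $18d$, respectively.
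\end{proof}

The next proposition shows that a curve with unexpected normal bundle is degenerate in a concrete sense.

\begin{proposition}\label{prop-fixed}
Let $f$ be a general very free curve on $X$ and suppose that $N$ is not as expected. Then, for every $q\in\PP^1$, the $r$-dimensional subspace $E_q^\vee\subset\fu_{f(q)}$ is contained in $\fp_{f(p)}$ for all $p\in\PP^1$.
\end{proposition}
\begin{proof}
Let $\Sigma\subset\fg$ be the closure of the union of the spaces $E_p^\vee$ over all points of $\PP^1\times M$. It is irreducible, $G$-invariant and consists of nilpotent elements. Since there are finitely many nilpotent orbits, $\Sigma$ has an open orbit.

An element $\eta\in\fg$ defines a vector field on $M$. Let $\Xi:S_b^\vee\otimes W^\vee\to\fg^\vee=\fg$ be dual to the map $\eta\mapsto\theta_f(\eta)$, so that $E_p^\vee=\Xi(\mathrm{ev}_p\otimes W^\vee)$. Since $\eta$ preserves $\cD$, we have $\nabla\theta(\eta)=0$. Therefore, $\theta_z(\eta)=(g(z)\otimes h(z))^{-1}\theta_f(\eta)$ for $z\in B$. It follows that the space $E_p^\vee$ for the curve $z$ is
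$$\Xi\big((\mathrm{ev}_p\circ g(z)^{-1})\otimes W^\vee\big).$$
By Theorem \ref{thm-zero}, the map (\ref{eq-psi}) has dense image. Hence, $\Sigma$ contains the linear space $\Xi(S_b^\vee\otimes a)$ for every $a\in W^\vee$.

For general $f$, $p$ and $a$, the element $\xi=\Xi(\mathrm{ev}_p\otimes a)$ lies in the open orbit of $\Sigma$. A linear space in $\Sigma$ through $\xi$ is contained in the tangent space $[\fg,\xi]$, and $[\fg,\xi]\subset\fp_{f(p)}$. Thus, $\Xi(\mathrm{ev}_q\otimes a)\in\fp_{f(p)}$ for all $q$. This is a closed condition, so it holds for all $p$ and $a$.
\end{proof}

\begin{theorem}\label{thm-herm}
Let $f$ be a general rational curve of degree $d$ on $X$. Then $N$ is as expected, except when $X\cong G(k,m)$ and $2k\leq d<m-k$. In the exceptional case, $\mu_j$ is zero for $j=\lfloor d/k\rfloor$ and has maximal rank for all other $j$.
\end{theorem}
\begin{proof}
If $f$ is not very free, then $a_n\leq2$ by Lemma \ref{lem-T}. Hence, $df$ is a split injection and every $\mu_j$ is surjective. Suppose that $f$ is very free and $N$ is not as expected. Then $b\geq2$, and $f$ passes through $b+1$ general points $x_0,\dots,x_b$. By Proposition \ref{prop-fixed}, the space
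$$I=\fu_{x_0}\cap\fp_{x_1}\cap\dots\cap\fp_{x_b}$$
contains an $r$-dimensional space of vector fields that vanish along the curve. We go through the possibilities for $X$.

\begin{itemize}
\item Let $X$ be a quadric, $LG(m,2m)$, $OG(m,2m)$ with $m$ even, or the Freudenthal variety. Then $P$ is conjugate to its opposite. Hence, $\fp_{x_1}$ is opposite to $\fp_{x_0}$ and $I=0$, a contradiction.

\item Let $X\subset\PP^{26}$ be the Cayley plane. By semicontinuity, it suffices to find one triple with $\fu_{x_0}\cap\fp_{x_1}\cap\fp_{x_2}=0$. Let $x_0$ be the highest weight line. Under the Levi subgroup, the $27$ weights form layers of sizes $1$, $16$ and $10$. The lowest layer is the vector representation of $\mathrm{Spin}_{10}$. Let $x_1$ and $x_2$ be its weight lines of weights $\pm e_1$. The roots of $\fu_{x_0}$ restrict to half-spin weights. Hence, the pairings of such a root with the weights of $x_1$ and $x_2$ differ by $1$. Both are nonpositive, so one is negative, and the root vector moves the corresponding point. Since the intersection is a sum of root spaces, it is zero.

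\item Let $X=OG(m,2m)$ with $m\geq5$ odd, and let $V_i$ be the isotropic subspace corresponding to $x_i$. The intersections $V_0\cap V_i$ are general lines in $V_0$, spanned by vectors $\ell_i$. An element $\xi\in\fu_{x_0}=\bigwedge^2V_0$ that preserves $V_i$ maps it to $\langle\ell_i\rangle$, so $\xi\wedge\ell_i=0$. If $b\geq3$, this gives $I=0$. Hence, $b=2$, $r=1$, and $I$ is spanned by $\xi=\ell_1\wedge\ell_2$. Since $h^1(N(-4))=1$, the image of $(\PP^1)^4\times M\to X^4$ has codimension $1$. On the other hand, the fourth point is a zero of $\xi$, and $\xi$ is determined up to a scalar by the first three points. A maximal isotropic subspace preserved by $\xi$ meets $\langle\ell_1,\ell_2\rangle$. This is a condition of codimension $m-2>1$, a contradiction.

\item Let $X=G(k,m)$ with $k\leq m-k$. This includes $OG(3,6)=\PP^3$. Let $V_p$ be the subspace corresponding to $f(p)$, and let $\xi\in E_q^\vee$ be nonzero with $q$ general. Then $\xi$ has image in $V_q$ and preserves every $V_p$. For general $p$, we have $V_p\cap V_q=0$, so $\xi(V_p)=0$. Hence, all the $V_p$ lie in a hyperplane, and $H^0(f^*Q^\vee)\neq0$. By Lemma \ref{lem-T}, $d<m-k$.
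\end{itemize}

Finally, suppose that $X=G(k,m)$ and $d<m-k$. The curve lies in the smaller Grassmannian $G(k,k+d)$ cut out by $H^0(f^*Q^\vee)$, and $a_1=\lfloor d/k\rfloor$. Every element of
$$H^0(T^\vee(a_1))=H^0(f^*S(a_1))\otimes H^0(f^*Q^\vee)$$
is conormal to $G(k,k+d)$. Thus, $b=a_1$ and $\mu_b=0$. This map fails to have maximal rank exactly when $d\geq2k$. In that case, the other $\mu_j$ have maximal rank by Theorem \ref{thm-all}.
\end{proof}

Together, Lemma \ref{lem-T} and Theorem \ref{thm-herm} determine $N$ in every case.

\section{Examples}\label{sec-examples}
In this section, we show that our bounds are sharp, work out the case of threefolds, and make Theorem \ref{thm-herm} explicit for a few varieties.

\subsection{Degenerate curves in $\PP^n$}
Let $2\leq b<n$. A general curve of degree $b$ in $\PP^n$ is a rational normal curve in a linear subspace, and
$$T\cong\OO(b)^{n-b}\oplus\OO(b+1)^b,\qquad N\cong\OO(b)^{n-b}\oplus\OO(b+2)^{b-1}.$$
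Here $T$ is balanced and $N$ is not, so $N$ is not as expected. We have $b=n-r$. For $b=n-1$, we get $a_1=n-1$ and $\deg T=n^2-1$. Hence, none of the bounds in Theorem \ref{thm-zero} can be improved when $n\geq 3$.

\subsection{Threefolds}
Conics in $\PP^3$ are the exceptional family in Shen's work on Fano threefolds \cite{Shen}. On an arbitrary threefold, every unexpected normal bundle has their splitting type.

\begin{corollary}
Let $f$ be a general very free curve on a smooth threefold in characteristic zero. Then $N$ is as expected, unless $T\cong\OO(2)\oplus\OO(3)^2$ and $N\cong\OO(2)\oplus\OO(4)$.
\end{corollary}
\begin{proof}
If $N$ is not as expected, Theorem \ref{thm-zero} gives $b=2$ and $r=1$. Some map $\OO(4)\to N$ does not lift to $T$, whereas a summand of degree at least $5$ would lift by Theorem \ref{thm-all}. Hence, $N\cong\OO(2)\oplus\OO(4)$. Since $\mu_2=0$, we have $h^0(T^\vee(2))=1$. Together with $\deg T=8$, this determines $T$.
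\end{proof}

\subsection{Lagrangian Grassmannians and the exceptional spaces}
Suppose that $N$ is as expected and $a_n=a_1+2$. Let $\nu$ be the multiplicity of $\OO(a_1)$ in $T$. If $a_1\geq1$, then $N$ has a summand of degree at least $a_1+2$. By (\ref{eq-exp}) and Lemma \ref{lem-lift}, it is unbalanced exactly when $\nu\geq a_1$. If $a_1=0$, then $N$ is obtained from $T$ by removing one copy of $\OO(2)$. Applying this to Lemma \ref{lem-T}, we obtain the following.

\begin{corollary}
The normal bundle of a general rational curve of degree $d$ is unbalanced
\begin{itemize}
\item on $LG(m,2m)$ if and only if $d>1$ and $d=mq+i$ with $0<i<m$ and $2q\leq\binom{m-i+1}{2}$;
\item on the Cayley plane if and only if $d\in\{3,5\}$;
\item on the Freudenthal variety if and only if $d\in\{2,4,7,10,13,16\}$.
\end{itemize}
\end{corollary}

For instance, a general quintic on the Cayley plane has $N\cong\OO(3)^3\oplus\OO(4)^{11}\oplus\OO(5)$.

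\subsection{Positive characteristic}
In characteristic $2$, a general rational curve of even degree $d$ in $\PP^3$ has balanced restricted tangent bundle, but $N\cong\OO(2d-2)\oplus\OO(2d)$ (see \cite{CLV}). Hence, the map $\mu_b$ can fail to have maximal rank in arbitrarily large degree, and the restriction on the characteristic in Theorem \ref{thm-odd} is necessary. In odd characteristic, we do not know the sharp bound.

\begin{question}
Is the inequality $b\leq n-r$ of Theorem \ref{thm-zero} valid in every characteristic other than $2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Cao} A. Cao, {\em Balancedness of normal bundles of rational curves in Grassmannians}, arXiv:2609.19381.

\bibitem{CelaLian} A. Cela and C. Lian, {\em Interpolation for rational curves with secants}, arXiv:2607.01432.

\bibitem{CLV} I. Coskun, E. Larson and I. Vogt, {\em Normal bundles of rational curves in Grassmannians}, arXiv:2404.08102.

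\bibitem{CLVsurvey} I. Coskun, E. Larson and I. Vogt, {\em Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem{CR1} I. Coskun and E. Riedl, {\em Normal bundles of rational curves in projective space}, Math. Z. {\bf 288} (2018).

\bibitem{CR2} I. Coskun and E. Riedl, {\em Normal bundles of rational curves on complete intersections}, arXiv:1705.08441.

\bibitem{Groth} A. Grothendieck, {\em Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. {\bf 79} (1957).

\bibitem{HM} J.-M. Hwang and N. Mok, {\em Birationality of the tangent map for minimal rational curves}, Asian J. Math. {\bf 8} (2004).

\bibitem{Iwasaki} H. Iwasaki, {\em Normal bundle splitting strata of rational curves in toric varieties}, arXiv:2609.39309.

\bibitem{KP} B. Kim and R. Pandharipande, {\em The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

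\bibitem{Kollar} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LV} E. Larson and I. Vogt, {\em Interpolation for Brill--Noether curves}, Forum Math. Pi {\bf 11} (2023).

\bibitem{Laz} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LR} B. Lehmann and E. Riedl, {\em Restricted tangent bundles for general free rational curves}, Int. Math. Res. Not. (2023).

\bibitem{Mioranci} L. Mioranci, {\em Restricted tangent bundle of rational curves on projective hypersurfaces}, arXiv:2507.13927.

\bibitem{PT} L. Pirio and J.-M. Tr\'epreau, {\em Sur les vari\'et\'es $X\subset\PP^N$ telles que par $n$ points passe une courbe de $X$ de degr\'e donn\'e}, Bull. Soc. Math. France {\bf 141} (2013).

\bibitem{Ramella} L. Ramella, {\em La stratification du sch\'ema de Hilbert des courbes rationnelles de $\PP^n$ par le fibr\'e tangent restreint}, C. R. Acad. Sci. Paris {\bf 311} (1990).

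\bibitem{Ran1} Z. Ran, {\em Normal bundles of rational curves in projective spaces}, Asian J. Math. {\bf 11} (2007).

\bibitem{Ran2} Z. Ran, {\em Balanced rational curves and minimal rational connectedness of Fano hypersurfaces}, arXiv:2008.01235.

\bibitem{Ran3} Z. Ran, {\em Interpolation of curves on Fano hypersurfaces}, arXiv:2201.09793.

\bibitem{Sacchiero} G. Sacchiero, {\em Fibrati normali di curve razionali dello spazio proiettivo}, Ann. Univ. Ferrara {\bf 26} (1980).

\bibitem{Shen} M. Shen, {\em On the normal bundles of rational curves on Fano 3-folds}, Asian J. Math. {\bf 16} (2012).

\end{thebibliography}

\end{document}
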